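\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fmm}{\mathfrak{m}}

\begin{document}

\begin{abstract}
We answer a question from Jelisiejew's list of open problems: if the punctual Hilbert scheme of $\bbA^3$ has a component of dimension less than $2(d-1)$, must $\hilb^d(\bbA^3)$ have a component of dimension less than $3d$? The answer is yes, and the analogous statement holds for every $\bbA^n$. It follows from an extension of Gaffney's lower bound to nonsmoothable components. We also show that the Gorenstein locus of $\hilb^d(\bbA^4)$ is reducible for $d\ge138$, improving the previous bound of $140$.
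\end{abstract}

\title{Dimension bounds for punctual Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Hilbert scheme of points $\hilb^d(\bbA^n)$ has a main component of dimension $nd$, whose members are called smoothable. For $n\le2$ there are no other components, by a theorem of Fogarty \cite{Fog}. Iarrobino \cite{Iar72,Iar84} proved reducibility for $n\ge3$ and large $d$ by finding families of local algebras too large to fit in the main component. Iarrobino--Emsalem \cite{IE} found a component of dimension less than $nd$ for $n=4$. Their component is \emph{elementary}, meaning that each of its members is supported at a single point. Every component is assembled from elementary ones by taking disjoint unions \cite{Iar73}.

The punctual Hilbert scheme $\hilb^d(\cO_{\bbA^n,p})$ parametrizes subschemes supported at a fixed point $p$. Its components are harder to organize. Besides those coming from elementary components of $\hilb^d(\bbA^n)$, there are components formed when the pieces of a disjoint union collide. The simplest is the curvilinear component, of dimension $(n-1)(d-1)$. Gaffney \cite[Theorem 3.5]{Gaf} showed that no component of the smoothable locus of $\hilb^d(\cO_{\bbA^n,p})$ has smaller dimension; see also \cite[Proposition 2.7]{JK}. Iarrobino \cite[p.~310]{Iar87} asked whether the bound survives without smoothability, and Satriano--Staal \cite{SS} showed that it does not when $n=4$.

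For $n=3$, it is unknown whether $\hilb^d(\bbA^3)$ can have a component of dimension less than $3d$, and whether $\hilb^d(\cO_{\bbA^3,p})$ can have one of dimension less than $2(d-1)$ \cite[Problem IV]{Jel}. Gaffney's theorem shows that a punctual component of this kind makes $\hilb^d(\bbA^3)$ reducible. However, it leaves open the possibility that a small punctual component lies only on large components of $\hilb^d(\bbA^3)$.

\begin{question}[{\cite[after Problem IV]{Jel}}]\label{q:main}
Suppose $\hilb^d(\cO_{\bbA^3,p})$ has an irreducible component of dimension less than $2(d-1)$. Does $\hilb^d(\bbA^3)$ have an irreducible component of dimension less than $3d$?
\end{question}

We answer Question \ref{q:main} affirmatively, in every ambient dimension. The base field $\kk$ is algebraically closed, of arbitrary characteristic.

\begin{theorem}\label{thm:main}
If $\hilb^d(\cO_{\bbA^n,p})$ has an irreducible component of dimension less than $(n-1)(d-1)$, then $\hilb^d(\bbA^n)$ has an irreducible component of dimension less than $nd$.
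\end{theorem}

Theorem \ref{thm:main} is a consequence of the following estimate.

\begin{theorem}\label{thm:bound}
Let $P$ be an irreducible component of $\hilb^d(\cO_{\bbA^n,p})$, and let $X$ be any irreducible component of $\hilb^d(\bbA^n)$ containing $P$. Write the general member of $X$ as a disjoint union of general members of elementary components $X_i\subseteq\hilb^{d_i}(\bbA^n)$, for $1\le i\le k$. Then
\[
\dim P-(n-1)(d-1)\ \ge\ \sum_{i=1}^k\bigl(\dim X_i-(n-1)d_i-1\bigr).
\]
\end{theorem}

When $X$ is the main component, every summand is zero and we recover Gaffney's bound for $P$. In general, the theorem reduces Iarrobino's question to elementary components, and it supplies a weaker bound that always holds.

\begin{corollary}\label{cor:intro}
Fix $n\ge2$.
\begin{enumerate}
\item For each $N$, some $\hilb^d(\cO_{\bbA^n,p})$ with $d\le N$ has a component of dimension less than $(n-1)(d-1)$ if and only if some $\hilb^d(\bbA^n)$ with $d\le N$ has an elementary component of dimension at most $(n-1)d$.
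\item If $P\subseteq\hilb^d(\cO_{\bbA^n,p})$ is a component of dimension less than $(n-1)(d-1)$, and $d$ is the least degree in which such a component exists, then the translates of $P$ form an elementary component of $\hilb^d(\bbA^n)$.
\item Every irreducible component of $\hilb^d(\cO_{\bbA^n,p})$ has dimension at least $d-1$.
\end{enumerate}
\end{corollary}

Our last result concerns punctual loci that are too large, rather than too small. Let $\hilb^d_{\mathrm{Gor}}(\bbA^n)$ be the open locus of Gorenstein subschemes. Problem VI of \cite{Jel} asks for the least $d$ such that $\hilb^d_{\mathrm{Gor}}(\bbA^4)$ is reducible, and records the bounds $15\le d\le140$ in characteristic $0$. The lower bound is from \cite{CJN}. The upper bound comes from counting compressed algebras of socle degree $9$ \cite{Iar84}, \cite[\S6]{BB}. By imposing one quartic relation on these algebras, we lower it.

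\begin{theorem}\label{thm:gor}
For every $d\ge138$, we have $\dim\hilb^d_{\mathrm{Gor}}(\bbA^4)\ge4d+6$. In particular, $\hilb^d_{\mathrm{Gor}}(\bbA^4)$ is reducible.
\end{theorem}

\begin{remark}
We do not decide whether small components exist for $n=3$, nor whether $138$ is optimal. By Corollary \ref{cor:intro}, the punctual half of \cite[Problem IV]{Jel} is equivalent to asking for an elementary component of some $\hilb^d(\bbA^3)$ of dimension at most $2d$.
\end{remark}

\section{Preliminaries}

We fix notation and recall three standard constructions.

\subsection{Notation and Translations}\label{sub:setup}

Varieties are irreducible and reduced, and points are closed unless called generic. We take $p$ to be the origin and abbreviate
\[
H^d:=\hilb^d(\bbA^n),\qquad H^d_p:=\hilb^d(\cO_{\bbA^n,p}).
\]
Given a morphism $T\to H^d$, let $\nu(t)$ be the number of points in the support of the subscheme corresponding to $t\in T$, and set
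\[
T_{\le j}:=\{t\in T\mid\nu(t)\le j\}.
\]
This set is closed, being the preimage of a closed subset of $\Sym^d\bbA^n$ under the Hilbert--Chow morphism. Thus, when $T$ is irreducible, $\nu$ attains its maximum on a dense open set.

The group of translations is connected, so it preserves each irreducible component of $H^d$. Translation also defines an injective morphism
\[
\tau\colon H^d_p\times\bbA^n\longrightarrow H^d
\]
with image $H^d_{\le1}$. Its composite with the Hilbert--Chow morphism is proper, because $H^d_p$ is projective and the diagonal map $\bbA^n\to\Sym^d\bbA^n$ is finite. Hence $\tau$ is proper, and so is a homeomorphism onto $H^d_{\le1}$. It follows that the irreducible components of $H^d_{\le1}$ are the sets $\tau(P\times\bbA^n)$, where $P$ runs over the components of $H^d_p$, and that
\[
\dim\tau(P\times\bbA^n)=\dim P+n.
\]
In particular, every elementary component of $H^d$ has this form.

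\subsection{Disjoint Unions}

The following is due to Iarrobino \cite[Lemma 1]{Iar73}. We include the short proof.

\begin{lemma}\label{lem:union}
Let $X_i$ be an irreducible component of $H^{d_i}$, for $1\le i\le k$, and let $d=\sum d_i$. The closure of the set of disjoint unions $Z_1\sqcup\dots\sqcup Z_k$, with $[Z_i]\in X_i$, is an irreducible component of $H^d$ of dimension $\sum\dim X_i$.

Conversely, every component $X$ of $H^d$ on which the maximum of $\nu$ is $k$ arises in this way from $k$ elementary components.
\end{lemma}

\begin{proof}
Let $U\subseteq\prod H^{d_i}$ be the open set of tuples of pairwise disjoint subschemes. An infinitesimal deformation of a disjoint union is the same as a deformation of each piece, so the union map $U\to H^d$ is \'etale. Translating the pieces shows that $U$ meets $\prod X_i$. An \'etale map sends each component densely into a component of the same dimension, which proves the first statement.

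For the converse, choose a member of $X$ with $k$ support points, and let $d_1,\dots,d_k$ be the degrees of its connected components. The open image of $U$ meets $X$, so some component $U\cap\prod X_i$ of $U$ dominates $X$. Members of $X$ have at most $k$ support points. Hence the general member of each $X_i$ has only one, and $X_i$ is elementary.
\end{proof}

\subsection{Gorenstein Quotients}\label{sub:gor}

Let $S$ be the coordinate ring of $\bbA^n$, with its standard grading, and let $\fmm$ be the ideal of $p$. For a nonzero linear functional $f\in(S/\fmm^r)^*$, viewed as a functional on $S$, set
\[
I_f:=\{g\in S\mid f(gS)=0\},\qquad A_f:=S/I_f.
\]
The symmetric bilinear form $(g,h)\mapsto f(gh)$ is nondegenerate on $A_f$. Therefore $A_f$ is a local Gorenstein algebra, and $\dim_\kk A_f$ is the rank of this form on $S/\fmm^r$. This is Macaulay's construction of Gorenstein algebras from inverse systems.

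\section{Collisions in Codimension One}\label{sec:collide}

Asking two points of $\bbA^n$ to coincide imposes $n$ conditions. In this section we show that, in a flat family, it imposes at most one, whatever scheme structures the points carry.

\begin{proposition}\label{prop:collide}
Let $T$ be a variety with a morphism to $H^d$, and let $k$ be the maximum of $\nu$ on $T$. For $1\le j\le k$, every irreducible component of $T_{\le j}$ has dimension at least
\[
\dim T-(k-j).
\]
\end{proposition}

For families with reduced general fibre, estimates of this kind go back to Gaffney--Lazarsfeld \cite{GL} and Gaffney \cite{Gaf}. We follow their idea of reaching the deepest stratum through a chain of codimension one steps. Each step is provided by the next lemma, which is closely related to Hartshorne's connectedness theorem \cite{Har}. We prove it by identifying the collision locus with the polar locus of the idempotents of the generic fibre. This description is unaffected by nilpotents.

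\begin{lemma}\label{lem:pure}
In the setting of Proposition \ref{prop:collide}, every irreducible component of $T_{\le k-1}$ has dimension $\dim T-1$.
\end{lemma}

\begin{proof}
The statement is local on $T$. We may therefore assume that $T=\Spec R$ and that the family is $\Spec B$, where $B$ is a free $R$-module of rank $d$. Choose a finite extension $L$ of the fraction field of $R$ such that every residue field of $B_L:=B\otimes_RL$ equals $L$. The normalization $T'$ of $T$ in $L$ is finite and surjective over $T$, and $T_{\le k-1}$ is the image of $T'_{\le k-1}$. Finite morphisms are closed and preserve the dimensions of closed subsets, so we may replace $T$ by $T'$. Thus $R$ is normal with fraction field $L$.

Write
\[
B_L=B_1\times\dots\times B_m,
\]
where each $B_i$ is local with residue field $L$. Let $e_i\in B_L$ be the idempotent of the $i$th factor, and let $\chi_i\colon B_L\to L$ be its residue map. Since $B$ is integral over the normal domain $R$, we have $\chi_i(B)\subseteq R$. Since $B\subseteq B_L$, the kernel of
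\[
(\chi_1,\dots,\chi_m)\colon B\longrightarrow R^m
\]
consists of nilpotents. Hence, as a set, $\Spec B$ is the union of the $m$ sections $\sigma_i$ defined by the $\chi_i$. The support of the fibre over $t$ is therefore $\{\sigma_1(t),\dots,\sigma_m(t)\}$. The sections are distinct, so $m=k$.

For $t\in T$, write $R_t$ for its local ring and $B_t:=B\otimes_RR_t\subseteq B_L$. We claim that
\begin{equation}\label{eq:idem}
\nu(t)=k\quad\Longleftrightarrow\quad e_1,\dots,e_k\in B_t.
\end{equation}
If every $e_i$ lies in $B_t$, then the equalities $\chi_j(e_i)=\delta_{ij}$ show that the points $\sigma_j(t)$ are distinct.

Conversely, suppose these points are distinct. Choose a linear form on $\bbA^n$ taking distinct values at them, let $a$ be its image in $B$, and put $\alpha_i:=\chi_i(a)\in R$. Then $\alpha_i-\alpha_j$ is a unit of $R_t$ whenever $i\ne j$. Define elements of $B$ by
\[
u_i:=\prod_{j\ne i}(a-\alpha_j)^d,\qquad u:=u_1+\dots+u_k.
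\]
The element $a-\alpha_j$ is nilpotent in the $j$th factor of $B_L$, which has dimension at most $d$ over $L$. So $u_i$ vanishes in every factor except the $i$th, and thus $e_iu=u_i$. Moreover,
\[
\chi_i(u)=\prod_{j\ne i}(\alpha_i-\alpha_j)^d
\]
is a unit of $R_t$, for every $i$. The maximal ideals of the finite $R_t$-algebra $B_t$ correspond to the points $\sigma_i(t)$, so $u$ lies in none of them. Hence $u$ is a unit of $B_t$, and $e_i=u_i/u\in B_t$. This proves \eqref{eq:idem}.

Finally, expand the $e_i$ in an $R$-basis of $B$. The coefficients are finitely many rational functions on $T$, and by \eqref{eq:idem}, the set $T_{\le k-1}$ consists of the points at which one of them fails to be regular. On a normal variety, a rational function is regular precisely outside the support of its divisor of poles. Thus $T_{\le k-1}$ is a finite, possibly empty, union of prime divisors.
\end{proof}

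\begin{proof}[Proof of Proposition \ref{prop:collide}]
Fix $j$ and argue by induction on $k$. If $k=j$, then $T_{\le j}=T$. Suppose $k>j$, and let $C$ be a component of $T_{\le j}$. Choose a component $D$ of $T_{\le k-1}$ containing $C$, and give it the reduced structure. By Lemma \ref{lem:pure}, $\dim D=\dim T-1$. Note that $C$ is also a component of $D_{\le j}$.

Let $k'\le k-1$ be the maximum of $\nu$ on $D$. If $k'\le j$, then $C=D$, and $\dim C=\dim T-1\ge\dim T-(k-j)$. Otherwise, the inductive hypothesis applied to $D$ gives
\[
\dim C\ge\dim D-(k'-j)\ge\dim T-(k-j).\qedhere
\]
\end{proof}

\section{Commuting Matrices}\label{sec:matrices}

To deduce Corollary \ref{cor:intro}(iii) from Theorem \ref{thm:bound}, we need a lower bound on the dimensions of the $X_i$. The familiar device of letting one matrix vary in the centralizer of the others is enough.

\begin{lemma}\label{lem:matrices}
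Every irreducible component $X$ of $H^d$ has dimension at least $d+n-1$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the scheme of $n$-tuples of commuting $d\times d$ matrices. The open subscheme of $\mathcal C\times\bbA^d$ where the vector is cyclic is a principal $\GL_d$-bundle over $H^d$ \cite[Proposition 3.7]{JS}. Thus $X$ corresponds to a component $C$ of $\mathcal C$ with
\[
\dim X=\dim C+d-d^2.
\]
Choose a point $(M_1,\dots,M_n)\in C$ lying on no other component, and let $E$ be the algebra of matrices commuting with $M_1,\dots,M_{n-1}$. Consider the morphism
\begin{align*}
\GL_d\times\bbA^{n-1}\times E&\longrightarrow\mathcal C,\\
(g,c,M)&\longmapsto g\,(M_1+c_1,\dots,M_{n-1}+c_{n-1},M)\,g^{-1}.
\end{align*}
Its image is irreducible and contains the chosen point, so it lies in $C$. On any fibre, the eigenvalues leave only finitely many choices for $c$. Given $c$, the element $g$ is determined up to right multiplication by $E^\times$, and $g$ then determines $M$. The fibres therefore have dimension at most $\dim E$, which gives $\dim C\ge d^2+n-1$.
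\end{proof}

\section{A Large Family of Gorenstein Algebras}\label{sec:gor}

In this section $n=4$, and we use the notation of \S\ref{sub:gor}. Our aim is the following.

\begin{proposition}\label{prop:gor}
For some $\ell\le138$, the Gorenstein locus of $H^\ell_p$ has dimension at least $692-\ell$.
\end{proposition}

We control the lengths of our algebras by means of an isotropic ideal.

\begin{lemma}\label{lem:isotropic}
If $J\subseteq S$ is an ideal and $f(J^2)=0$, then $\dim_\kk A_f\le2\dim_\kk S/J$.
\end{lemma}

\begin{proof}
The image of $J$ in $A_f$ is totally isotropic for a nondegenerate bilinear form, so its codimension is at least $\frac12\dim_\kk A_f$. This codimension is at most $\dim_\kk S/J$.
\end{proof}

The relevant dimensions are
\[
\dim S_4=35,\quad\dim S_5=56,\quad\dim S_9=220,\quad\dim S/\fmm^5=70,\quad\dim S/\fmm^{10}=715.
\]
For a nonzero quartic $q\in S_4$, the ideal $J_q:=\fmm^5+\langle q\rangle$ has colength $69$. Since $q^2S_1\subseteq qS_5$, its square is
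\[
J_q^2=\kk q^2\oplus qS_5\oplus\fmm^{10},
\]
of colength $715-1-56=658$. Writing $\bbP(S_4)$ for the space of lines in $S_4$, we see that
\[
Y:=\bigl\{([q],f)\in\bbP(S_4)\times(S/\fmm^{10})^*\bigm|f(J_q^2)=0\bigr\}
\]
is a vector bundle of rank $658$ over $\bbP^{34}$. Thus $Y$ is a variety of dimension $692$.

\begin{lemma}\label{lem:unique}
The projection $([q],f)\mapsto f$ is injective on a dense open subset of $Y$.
\end{lemma}

\begin{proof}
Let
\[
Y_9:=\bigl\{([q],\varphi)\in\bbP(S_4)\times S_9^*\bigm|\varphi(qS_5)=0\bigr\}.
\]
This is a vector bundle of rank $220-56=164$ over $\bbP^{34}$, so it is a variety of dimension $198$. Its image $\Sigma\subseteq S_9^*$ is the locus where the $35\times56$ matrix of the pairing
\[
S_4\times S_5\longrightarrow\kk,\qquad(g,h)\longmapsto\varphi(gh),
\]
has rank at most $34$. A proper ideal generated by the maximal minors of an $a\times b$ matrix, with $a\le b$, has height at most $b-a+1$ \cite{EN}. As $\Sigma$ is nonempty, this gives $\dim\Sigma\ge220-22=198$.

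Hence $Y_9\to\Sigma$ is generically finite. Its fibres are projective spaces, so it is injective on a dense open subset of $Y_9$. Restricting functionals to $S_9$ defines a morphism $Y\to Y_9$, which is surjective because $\varphi$ may be extended by zero in the other degrees. The preimage in $Y$ of our open set is therefore dense, and on it $f|_{S_9}$ determines $[q]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gor}]
Let $\ell$ be the maximum on $Y$ of the rank of the form $(g,h)\mapsto f(gh)$. Then $\ell\ge1$, and Lemma \ref{lem:isotropic} gives $\ell\le2\cdot69=138$. Let $Y^\circ\subseteq Y$ be a dense open set on which this rank is $\ell$ and the conclusion of Lemma \ref{lem:unique} holds.

Over the variety $Y^\circ$, the form defines a map of constant rank from the trivial bundle with fibre $S/\fmm^{10}$ to its dual. The kernel is a subbundle of ideals, with fibres $I_f/\fmm^{10}$. We obtain a flat family, and so a morphism
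\[
Y^\circ\longrightarrow H^\ell_p,\qquad([q],f)\longmapsto[I_f],
\]
whose image consists of Gorenstein subschemes. If $I_f=I$, then $f$ lies in the $\ell$-dimensional vector space $(S/I)^*$. Since $f$ determines $[q]$, every fibre has dimension at most $\ell$. Hence the image has dimension at least $692-\ell$.
\end{proof}

\section{Proofs of the Theorems and Examples}

We now combine \S\S\ref{sec:collide}--\ref{sec:gor} to establish the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Lemma \ref{lem:union}, the components $X_i$ exist, the maximum of $\nu$ on $X$ is $k$, and $\dim X=\sum\dim X_i$. Since $X$ is invariant under translations, it contains $\tau(P\times\bbA^n)$. By \S\ref{sub:setup}, this set is a component of $H^d_{\le1}$, and hence of $X_{\le1}$. Proposition \ref{prop:collide}, with $T=X$ and $j=1$, now gives
\[
\dim P+n\ge\sum_{i=1}^k\dim X_i-(k-1).
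\]
Equivalently,
\begin{equation}\label{eq:main}
\dim P+(n-1)\ge\sum_{i=1}^k(\dim X_i-1).
\end{equation}
Subtracting $(n-1)d=\sum(n-1)d_i$ from both sides proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be a component of $H^d_p$ with $\dim P<(n-1)(d-1)$. Some summand in Theorem \ref{thm:bound} is then negative. Thus there is an elementary component $X_i\subseteq H^{d_i}$, with $1\le d_i\le d$, such that $\dim X_i\le(n-1)d_i$. Apply Lemma \ref{lem:union} to $X_i$ and $d-d_i$ copies of $H^1=\bbA^n$. The result is a component of $H^d$ of dimension at most
\[
(n-1)d_i+n(d-d_i)=nd-d_i<nd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
The forward implication of (i) was shown in the preceding proof. Conversely, by \S\ref{sub:setup}, an elementary component of $H^d$ of dimension at most $(n-1)d$ equals $\tau(P\times\bbA^n)$ for a component $P$ of $H^d_p$, and
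\[
\dim P\le(n-1)d-n<(n-1)(d-1).
\]

For (ii), take $X$ and the $X_i$ as in Theorem \ref{thm:bound}. If $k\ge2$, then every $d_i$ is less than $d$. By (i) and the minimality of $d$, every summand in Theorem \ref{thm:bound} is then nonnegative, a contradiction. So $X$ is elementary. It contains the component $\tau(P\times\bbA^n)$ of $H^d_{\le1}$, and therefore equals it.

For (iii), combine \eqref{eq:main} with Lemma \ref{lem:matrices} to obtain
\[
\dim P\ge\sum_{i=1}^k(d_i+n-2)-(n-1)=d-1+(k-1)(n-2)\ge d-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gor}]
Let $\ell\le138$ be as in Proposition \ref{prop:gor}. By \S\ref{sub:setup}, translating the family constructed there gives a locus of Gorenstein subschemes in $H^\ell$ of dimension at least $696-\ell$. Adjoining $d-\ell$ disjoint reduced points preserves the Gorenstein property. Since the union map is \'etale, we find
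\[
\dim\hilb^d_{\mathrm{Gor}}(\bbA^4)\ge696-\ell+4(d-\ell)=4d+696-5\ell\ge4d+6.
\]
The reduced subschemes form a nonempty open subset of dimension $4d$, which therefore cannot be dense.
\end{proof}

We close with two illustrations, both over $\mathbb C$.

\begin{example}
For $d\le10$, the only elementary components of $\hilb^d(\bbA^4)$ are $\hilb^1(\bbA^4)$, of dimension $4$, and the Iarrobino--Emsalem component of $\hilb^8(\bbA^4)$, of dimension $25$ \cite{CEVV,GKS}. Both have dimension exactly $3d+1$. By Corollary \ref{cor:intro}(i), every component of $\hilb^d(\cO_{\bbA^4,p})$ has dimension at least $3(d-1)$ for $d\le10$, including the nonsmoothable ones. As $25<32$, the converse of Theorem \ref{thm:main} fails for $(n,d)=(4,8)$.

On the other hand, $\hilb^{15}(\bbA^4)$ has an elementary component of dimension $44\le3\cdot15$ \cite{SS}. Hence the least degree in which Gaffney's bound fails for $\bbA^4$ lies between $11$ and $15$.
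\end{example}

\begin{example}
Buczy\'nska--Buczy\'nski \cite{BB} prove that, for $e\ge2r-1$, the $r$th secant and cactus varieties of the $e$th Veronese embedding of $\bbP^n$ coincide only if every finite Gorenstein subscheme of $\bbP^n$ of degree at most $r$ is smoothable. By Theorem \ref{thm:gor}, these varieties differ for $\bbP^4$ whenever $r\ge138$ and $e\ge2r-1$.
\end{example}

\end{document}
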